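\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Kcal}{\mathcal K}

\title{Contractable cycles, fans and crowns: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a recent theorem of R.~Tao: apart from the wheels and the graphs $K_{3,m}$, each minimally 3-connected graph has a contractable induced cycle, fan, 2-crown or 3-crown. We show that contracting a largest 2-connected subgraph that avoids some cycle leaves a 3-connected graph without two disjoint cycles. The four configurations can then be read off from Dirac's list of such graphs. The proof uses neither the Thomassen--Toft theorem nor Halin's lemma, and it shows that every smallest contractable 2-connected induced subgraph is one of the four configurations.
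\end{abstract}

\section{Introduction}\label{sec:introduction}

Call a connected subgraph of a 3-connected graph \emph{contractable} if shrinking it to a single vertex leaves a 3-connected graph. Such subgraphs are a basic tool for induction. The first result about them is due to Tutte~\cite{Tutte}, who found a contractable edge in each 3-connected graph other than $K_4$.

Contractable cycles need not exist. Thomassen and Toft~\cite{ThomassenToft} showed that a 3-connected graph has an induced cycle whose deletion leaves a connected graph with all its cycles in one block, and they described the surroundings of the cycle when this block is not the whole remainder. Barnette~\cite{Barnette} showed that, except in $K_5$, the absence of a contractable cycle forces a triangle through a vertex of degree three, or a $K_{2,3}$ whose larger class consists of vertices of degree three. Recently Tao~\cite{Tao} proved that four kinds of contractable 2-connected subgraphs suffice to reduce every minimally 3-connected graph other than a wheel or a $K_{3,m}$.

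Tao's proof, the only earlier one known to us, has three external ingredients: Dirac's theorem on disjoint cycles~\cite{Dirac}, Halin's lemma on vertices of degree three~\cite{Halin}, and the Thomassen--Toft theorem together with a detail of its proof. It then examines, case by case, the trees that hang from the block. We keep only the first ingredient, and one exchange argument takes the place of the study of the trees.

\subsection*{Notation and main result}

We work with finite simple graphs, so loops and repeated edges are discarded in a contraction $G/H$. We write $|G|$ for the order of $G$ and $G-H$ for $G-V(H)$. Disjoint means vertex-disjoint, cubic means of degree three, and a $k$-connected graph has more than $k$ vertices. A 3-connected graph is \emph{minimally 3-connected} if deleting any edge destroys its 3-connectivity. The class $\Kcal$ consists of the graphs $K_{3,n}$ with $n\ge3$, with or without extra edges inside one colour class of size three. The following terms are those of~\cite{Tao}.

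\begin{definition}\label{def:objects}
An induced subgraph $H$ of $G$ is called
\begin{enumerate}[label=\textup{(\roman*)}]
\item a \emph{fan} if it consists of an induced path $y_1\cdots y_k$ with $k\ge2$ and one further vertex adjacent to every $y_i$, and every $y_i$ is cubic in $G$;
\item an \emph{$r$-crown}, for $r\in\{2,3\}$, if it is complete bipartite with classes of sizes $r$ and $n\ge r$, and the $n$ vertices of the second class are cubic in $G$.
\end{enumerate}
\end{definition}

\begin{theorem}[Tao {\cite[Theorem~2]{Tao}}]\label{thm:main}
Every minimally 3-connected graph, other than the wheels and the graphs $K_{3,m}$ with $m\ge3$, has a contractable induced subgraph that is a cycle, a fan, a 2-crown or a 3-crown.
\end{theorem}

Our starting point is that the four shapes arise by deleting one vertex from the exceptional graphs. A wheel gives a cycle or a fan, according as the hub or a rim vertex is deleted, and the two classes of $K_{3,m}$ give the two kinds of crown. We therefore look for a 2-connected subgraph $B$ such that $G/B$, like the exceptional graphs, has no two disjoint cycles. A largest 2-connected subgraph that avoids some cycle has this property. Dirac's theorem identifies $G/B$, and $G-B$ is the required configuration.

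This choice of $B$ goes back to Thomassen and Toft, and Tao deduces from their theorem that $B$ is contractable. The idea of giving up one vertex of $B$, used in Lemma~\ref{lem:exchange} below, occurs in a special situation at the end of Tao's argument \cite[Lemmas~6(ii) and~13]{Tao}. What is new here is to make this exchange at the outset, for every cycle outside $B$, and then to apply Dirac's theorem to $G/B$.

\section{Preliminaries}\label{sec:preliminaries}

We need two standard facts, whose proofs we include. The first also appears in \cite[Lemma~4]{Tao}.

\begin{lemma}\label{lem:contract}
Let $A$ be a connected subgraph of a 3-connected graph $G$. If $G-A$ is 2-connected, then $G/A$ is 3-connected.
\end{lemma}
\begin{proof}
The graph $G/A$ has at least four vertices. Delete a set $S$ of at most two of them. If $S$ contains the contracted vertex, what remains is $G-A$ with at most one vertex removed. Otherwise it is a contraction of $G-S$. In both cases it is connected.
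\end{proof}

\begin{lemma}\label{lem:minimal}
Let $xy$ be an edge of a minimally 3-connected graph $G$. Then $x$ and $y$ have at most two common neighbours in $G$. The same holds in $G/A$ for every connected subgraph $A$ of $G-\{x,y\}$.
\end{lemma}
\begin{proof}
Three common neighbours would give three internally disjoint $x$--$y$ paths in $G-xy$, one of them possibly running through $A$. If at most two vertices are deleted from $G$ and the edge $xy$ survives, then one of these paths also survives and can replace it. Thus $G-xy$ would be 3-connected.
\end{proof}

The only other result we use is the following. So that the paper is self-contained, a short direct proof is given in Section~\ref{sec:remarks}.

\begin{theorem}[Dirac {\cite[Theorem~1]{Dirac}}]\label{thm:dirac}
Every 3-connected graph without two disjoint cycles is a wheel \textup{(}possibly $K_4$\textup{)}, is $K_5$ or $K_5-e$, or belongs to $\Kcal$.
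\end{theorem}

\section{Proof of the main theorem}\label{sec:proof}

Let $G$ satisfy the hypotheses of Theorem~\ref{thm:main}. Each graph in Dirac's list, other than the wheels and the graphs $K_{3,m}$, has an edge whose ends have three common neighbours. By Lemma~\ref{lem:minimal}, $G$ is not in the list, so it has two disjoint cycles. We may therefore choose
\begin{center}
\emph{a 2-connected subgraph $B$ of largest order such that $H:=G-B$ contains a cycle.}
\end{center}
Adding edges preserves 2-connectivity, so we take $B$ to be induced. Put $J:=G/B$ and let $b$ be the contracted vertex. Then $H=J-b$.

\begin{lemma}\label{lem:exchange}
Let $C$ be any cycle of $H$, and let $X$ be a connected subgraph of $H-C$. Then $X$ is a tree, and at most one edge of $G$ joins $X$ to $B$.
\end{lemma}
\begin{proof}
We may assume that $X$ is a component of $H-C$. If $X$ had two distinct neighbours in $B$, we could add to $B$ a path joining them through $X$. This would give a larger 2-connected subgraph avoiding $C$. Hence there is a vertex $w$ of $B$ such that every edge leaving $X$ ends in $V(C)\cup\{w\}$.

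We claim that $B':=G-X-w$ is 2-connected. Let $z\in V(B')$. From any vertex of $B'-z$, take a shortest path to $C-z$ in the connected graph $G-\{w,z\}$. This path avoids $X$, because it could enter $X$ only from $C$. As $C-z$ is connected, so is $B'-z$, and the claim follows.

Since $B'$ contains both $B-w$ and $C$, we have $|B'|>|B|$. By the choice of $B$, the graph $G-B'=G[V(X)\cup\{w\}]$ has no cycle. So $X$ is a tree and $w$ has at most one neighbour in it.
\end{proof}

Taking $X$ to be a single vertex $v$ of $H$, we see that
\begin{equation}\label{eq:degree}
d_G(v)=d_J(v)\qquad\text{whenever $H-v$ contains a cycle.}
\end{equation}

\begin{lemma}\label{lem:quotient}
The graph $H$ is 2-connected. The graph $J$ is 3-connected and has no two disjoint cycles.
\end{lemma}
\begin{proof}
Suppose that $H-S$ is disconnected for some set $S$ of at most one vertex, and let $C$ be a cycle of $H$. As $C-S$ is connected, some component $X$ of $H-S$ avoids $C$. By Lemma~\ref{lem:exchange}, deleting $S$ and at most one vertex of $B$ separates $X$ from the rest of $B$ in $G$, which is impossible. Thus $H$ is 2-connected, and $J$ is 3-connected by Lemma~\ref{lem:contract}.

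Suppose that $C$ and $D$ are disjoint cycles of $J$, named so that $b\notin V(C)$. Then $D-b$ lies in $H-C$, and it is either a cycle or a path joined to $B$ by at least two edges. Both contradict Lemma~\ref{lem:exchange}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The induced subgraph $H$ is connected and $G-H=B$ is 2-connected, so $H$ is contractable by Lemma~\ref{lem:contract}. By Lemma~\ref{lem:quotient}, $J$ is in Dirac's list. It is not $K_5$ or $K_5-e$, since two of its vertices of degree four other than $b$ would contradict Lemma~\ref{lem:minimal}. Two cases remain.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item \emph{If $J$ is a wheel, then $H$ is a cycle or a fan.}

If $J=K_4$ or $b$ is the hub, then $H$ is a cycle. Otherwise let $x$ be the hub and $by_1\cdots y_kb$ the rim, where $k\ge3$. The vertices $y_2,\dots,y_{k-1}$ have no neighbour in $B$, so they are cubic in $G$. So are $y_1$ and $y_k$, by~\eqref{eq:degree}, since $H-y_1$ and $H-y_k$ contain triangles. Hence $H$ is a fan.

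\item \emph{If $J\in\Kcal$, then $H$ is a 2-crown or a 3-crown.}

Let $A$ and $Y$ be the classes of $J$, where $|A|=3$, $|Y|\ge3$ and $Y$ is independent. By Lemma~\ref{lem:minimal}, $A\setminus\{b\}$ is independent. If $b\in Y$ and $|Y|=3$, then $J=K_{3,3}$ and we interchange the names of the classes. Now $H$ is complete bipartite, with $|A\setminus\{b\}|\in\{2,3\}$ and $|Y\setminus\{b\}|\ge3$. For each $y\in Y\setminus\{b\}$ the graph $H-y$ contains a 4-cycle, so $y$ is cubic in $G$ by~\eqref{eq:degree}. Hence $H$ is a 2-crown or a 3-crown.\qedhere
\end{enumerate}
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof also says where the configuration is to be found.

\begin{corollary}\label{cor:smallest}
Let $G$ be as in Theorem~\ref{thm:main}. Every contractable 2-connected induced subgraph of $G$ of smallest order is a cycle, a fan, a 2-crown or a 3-crown.
\end{corollary}
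\begin{proof}
Let $H'$ be such a subgraph. It contains a cycle, and $G-H'$ is 2-connected because $G/H'$ is 3-connected. Moreover $|H'|\le|H|$ for the subgraph $H$ of Section~\ref{sec:proof}. So $G-H'$ could have been chosen as $B$.
\end{proof}

Lemmas~\ref{lem:exchange} and~\ref{lem:quotient} do not use the minimality of $G$. They show that the vertices of any 3-connected graph $G$ with two disjoint cycles can be split between two 2-connected induced subgraphs $B$ and $H$ so that $G/B$ is in Dirac's list.

We close with the promised proof of Dirac's theorem, for which we claim no originality. Brown~\cite{Brown} derived the theorem from Tutte's theory, and Lov\'asz~\cite{Lovasz} extended it to multigraphs of minimum degree at least three. The argument below uses the familiar device of looking at the leaves of the forest left by a shortest cycle.

\begin{proof}[Proof of Theorem~\ref{thm:dirac}]
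Let $J$ be any 3-connected graph without two disjoint cycles. Call a path \emph{short} if it has one or two edges.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item \emph{Some two vertices $p,q$ are joined by at least four short paths.}

The set $Y$ of their common neighbours has size at least three, and $T:=J-\{p,q\}$ is connected. Let $N\supseteq Y$ be the set of vertices of $T$ adjacent to $p$ or $q$. Vertices of degree one in $T$ lie in $Y$, and those of degree two lie in $N$. Moreover:
\begin{itemize}
\item[$(*)$] $T$ has no two disjoint connected subgraphs of which one contains two vertices of $Y$, and the other contains a vertex of $Y$ and a second vertex of $N$.
\end{itemize}
Indeed, adding $p$ to one of them and $q$ to the other, in a suitable order, would give two disjoint cycles.

Suppose that $T$ is a tree. If it is not a star, deleting some edge splits it into two nontrivial trees. Each contains a leaf of $T$ and a second vertex of degree at most two in $T$, and one contains two vertices of $Y$. This contradicts $(*)$. So $T$ is a star with its leaves in $Y$. If it has at least three leaves, then $J\in\Kcal$. If it has two, the four short paths force $J=K_5-e$.

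Suppose instead that $T$ has a cycle $D$. Any two short $p$--$q$ paths form a cycle, so every cycle of $T$ contains at least three vertices of $Y$. Fix $y_1,y_2,y_3\in Y$ on $D$. If $N$ had another vertex, we could take a shortest path in $T$ from it to $D$, and continue along $D$ if necessary until some $y_i$ is first reached. This path and the rest of $D$ would contradict $(*)$. So $N=Y=\{y_1,y_2,y_3\}$. In particular $T$ has minimum degree at least two, and every cycle of $T$ contains $Y$. If $T\ne D$, leave $D$ along an edge of $T$ not in $D$, and walk without reversing until reaching $D$ or repeating a vertex. We obtain a cycle with at most one vertex on $D$, or a path with just its two ends on $D$. Either yields a cycle of $T$ missing some $y_i$. Hence $T=D$, so $V(T)=N=Y$, and the four short paths force $J=K_5$.

\item \emph{No two vertices are joined by four short paths.}

Let $C$ be a shortest cycle. It is induced, so $F:=J-C$ is a nonempty forest. Each vertex of degree at most one in $F$ has at least two neighbours on $C$. As $C$ is shortest, $|C|\le4$, and if $|C|=4$ then any two such neighbours are opposite. In both cases two such neighbours are joined by two short paths in $C$, so they have only one common neighbour in $F$. We write $uFv$ for the $u$--$v$ path in $F$.

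Let $C=prqsp$. Then $F$ has no isolated vertex and at most two leaves. So it is a path, with one end $u$ adjacent to $p,q$ and the other end $v$ adjacent to $r,s$. An inner vertex $t$ of $F$ would have a neighbour on $C$, by symmetry $p$, and the cycles $puFtp$ and $vrqsv$ would be disjoint. Hence $J=K_{3,3}$.

Finally let $C=pqrp$. An isolated vertex of $F$ is adjacent to all of $C$, so it is the only vertex of degree at most one in $F$, and $J=K_4$. If there is none, take two leaves $u,v$ of one component of $F$, say with $u$ adjacent to $p,q$ and $v$ adjacent to $p,r$. A third leaf of $F$ would form a triangle with $q,r$ disjoint from $puFvp$. So $F=uFv$. The vertex $q$ is not adjacent to $v$, as $u$ is the only common neighbour of $p,q$ in $F$. Nor is it adjacent to an inner vertex $t$ of $F$, as $quFtq$ and $vprv$ would be disjoint. Thus $u$ is the only neighbour of $q$ in $F$, and likewise $v$ is the only neighbour of $r$ in $F$. Every vertex of $F$ is therefore adjacent to $p$, and $J$ is a wheel with hub $p$.\qedhere
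\end{enumerate}
\end{proof}

\end{document}
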